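# Limit geometries and completeness of projective special real manifolds in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindemann determined the limit geometries of complete projective special real manifolds, which are level sets of cubic forms, along straight rays. We treat arbitrary divergent sequences and forms of arbitrary degree. The limit geometries are exactly the geometries with non-compact linear symmetry group, and every manifold has a homogeneous limit. For cubics we give the full list, which consists of Lindemann's family and three further families. We also prove that closed generalised projective special real manifolds are complete in every degree, answering a question of Cortés, Nardmann and Suhr.

## 1. Introduction

Let $V$ be a real vector space of dimension $n+1\ge2$, let $G=GL(V)$, and let $h$ be a form of degree $d\ge3$ on $V$. Consider a connected component $\mathcal H$ of $\{h=1\}$ on which
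$$g=-\tfrac1d\,D^2h|_{T\mathcal H}$$
is positive definite. It is called a closed connected *projective special real* (PSR) manifold if $d=3$, and a closed connected *generalised* PSR (GPSR) manifold if $d\ge4$. It is *singular at infinity* if $Dh$ vanishes at a nonzero boundary point of the cone $\mathbb R_{>0}\mathcal H$.

### Previous results

To my knowledge, the best previous results are the following.

* For $d=3$, Lindemann [L1, Theorem 1.11] proved that limit geometries exist along straight rays and form family (I) below. They are singular at infinity and have a continuous symmetry.
* For $d=4$ and $n=1$ he found the limits in [L2, Proposition 4.4]. The general quartic case is posed as an open problem in [L1, §4].
* Cortés, Nardmann and Suhr [CNS] proved that $g$ is complete if $d=3$, or if the boundary of the cone is regular. They left the general case open; see also [L1, §4] and [L2, §2].
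* Homogeneous examples are known to be singular at infinity for $d=3$ [L3], for $d=4$ [L2], and for $n=2$ [LS]. The general case is left open in [LS, §2].

### Setting

In higher degree $g$ can degenerate in a limit (Example 7), so we work in a slightly larger class.

An **admissible pair** $(h,\Omega)$ consists of $h$ and a connected component $\Omega$ of $\{h>0\}$ such that $f=h^{1/d}$ satisfies $D^2f\le0$ on $\Omega$, and $\Omega$ contains no affine line. Put $\mathcal H=\Omega\cap\{h=1\}$. Then $g=-D^2f|_{T\mathcal H}\ge0$, and we call the pair *nondegenerate* if $g>0$. By Lemma 1, the nondegenerate pairs are exactly the closed connected (G)PSR manifolds, and all admissible cubic pairs are nondegenerate.

Two pairs are *equivalent* if they differ by an element of $G$. The stabiliser of a pair is denoted $\operatorname{Aut}(h,\Omega)$. The pair is *homogeneous* if this group is transitive on $\mathcal H$.

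Let $X$ be the set of all $(h,p)$ with $p\in\mathcal H$ for an admissible pair $(h,\Omega)$ of degree $d$. Note that $(h,p)$ determines $\Omega$. We topologise $X$ as a subset of $\operatorname{Sym}^dV^*\times V$, and let $G$ act by
$$(h,p)A=(h\circ A,\,A^{-1}p).$$

An admissible pair $(h_\infty,\Omega_\infty)$ is a **limit geometry** of $(h,\Omega)$ along a sequence $p_i\in\mathcal H$ with $|p_i|\to\infty$ if
$$(h,p_i)A_i\to(h_\infty,p_\infty)\qquad\text{for some }A_i\in G,\ p_\infty\in\mathcal H_\infty .$$
Limits along arcs are defined in the same way. For cubics and straight rays this is Lindemann's notion.

### New results

**Theorem A.** Let $(h,\Omega)$ be admissible, of any degree $d\ge3$.

1. Every divergent sequence in $\mathcal H$ has a subsequence along which a limit geometry exists. The limit along a given sequence is unique up to equivalence. Along every divergent semialgebraic arc the limit exists without passing to a subsequence.
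2. The following are equivalent:
   * (i) $(h,\Omega)$ is a limit geometry of some admissible pair;
   * (ii) $\operatorname{Aut}(h,\Omega)$ is non-compact;
   * (iii) $h$ is invariant under $e^{tA}$, $t\in\mathbb R$, for some $A\ne0$ that is real-diagonalisable or nilpotent.

   These conditions imply that the pair is singular at infinity. If $A$ is diagonalisable, the pair is a limit of an *inequivalent* pair, which is nondegenerate if $(h,\Omega)$ is.
3. A limit geometry of $(h,\Omega)$ that is not equivalent to $(h,\Omega)$ has an automorphism group of strictly larger dimension.
4. The pair $(h,\Omega)$ has a limit geometry that is homogeneous and nondegenerate.
5. Limits along rays are explicit. Let $b\in\partial\Omega\setminus\{0\}$, $p\in\Omega$, $p_t=b+tp$, and put
$$\mu=\operatorname{ord}_{t=0}h(p_t),\qquad \omega(v)=\max_{1\le j\le d}\frac{\mu-\operatorname{ord}_{t=0}\partial_v^jh(p_t)}{j}.$$
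The sets $\{\omega\le c\}$ are subspaces, and $0=\omega(b)\le\omega(v)\le\omega(p)=1$ for $v\neq0$. For any basis $v_0=b,v_1,\dots,v_n=p$ adapted to this filtration, the limit along $p_t/f(p_t)$ is given by
$$h_\infty(x)=\lim_{t\to0}t^{-\mu}\,h\Big(\sum_i t^{\omega(v_i)}x_iv_i\Big)$$
and the component of $\{h_\infty>0\}$ containing $(1,0,\dots,0,1)$.

In particular, part 2 shows that homogeneous GPSR manifolds are singular at infinity in all degrees and dimensions.

**Theorem B.** A closed connected PSR manifold is a limit geometry if and only if it is equivalent to a member of one of the following families. In each case $h$ is affine in a coordinate $x$. We put $q=\partial_xh$, let $L$ be the indicated component of $\{q>0\}$, and take $\Omega=L\cap\{h>0\}$.

**(I)** With $s\in\mathbb R^m$, $u\in\mathbb R^{n-1-m}$, and $s_0>0$ on $L$,
$$h=x(s_0^2-|s|^2)-s_0|u|^2+\sum_{i=1}^m s_i\langle u,F_iu\rangle,$$
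where the $F_i$ are symmetric and $\|\sum c_iF_i\|\le|c|$ for all $c\in\mathbb R^m$.

**(II)** With Euclidean vector variables $a,b,c$ of total dimension $n-1$, $\dim c\ge1$, and $y>0$ on $L$,
$$h=c_1(xy-|c|^2)-x|b|^2-y|a|^2+2T(a,b,c),$$
where $T$ is trilinear and $|T(a,b,c)|\le|a||b||c|$.

**(III$_k$), $k=1,2$.** The variables are scalars $a_0,\dots,a_{2k}=x$, vectors $b_0,\dots,b_k\in\mathbb R^r$ with $r\ge0$, and a vector $w$. Let $\delta$ be the derivation with $\delta a_i=ia_{i-1}$, $\delta b_i=ib_{i-1}$ and $\delta w=N_0w$, where $N_0^k=0$. Put
$$I_1=a_0a_2-a_1^2,\qquad I_2=a_0a_4-4a_1a_3+3a_2^2,\qquad J=\det(a_{i+j})_{0\le i,j\le2},$$
$$\Phi_B=\sum_{i,j=0}^k(-1)^{i+j}\binom ki\binom kj\,a_{2k-i-j}\,B(b_i,b_j).$$
Then
$$h=\lambda I_1-\Phi_B-R\quad(k=1),\qquad h=J+\lambda I_2-\Phi_B-R\quad(k=2).$$
Here $B$ is a positive semidefinite symmetric form, $\lambda$ is a linear form, $R$ is a cubic independent of $x$, and $\delta\lambda=\delta R=0$. We require that $q$ is indefinite, that $h\le0$ on the boundary of $L=\{q>0,\ a_0>0\}$, and that $\partial_vh\not\equiv0$ for all $v\ne0$.

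Moreover, no member of (II) is equivalent to a member of (I), and each of (III$_1$), (III$_2$) has a member that belongs to no other family.

Family (I) is Lindemann's list: if his coordinates are written $(x',s,u,w)$, put $x=x'-2w/\sqrt3$ and $s_0=x'+w/\sqrt3$. The other families give limits that no ray detects, in every dimension $n\ge2$. For example, the substitution $(x,y)\mapsto(x/t,ty)$ with $t\to0$ degenerates $xyz-y^3-z^3$ to $z(xy-z^2)$, which lies in (II). The list in Theorem B is exhaustive, but different parameters can give equivalent manifolds.

**Theorem C.** Every closed connected GPSR manifold is complete. More precisely, let $\operatorname{dist}_H$ be the Hilbert distance (the logarithm of the cross ratio) on $\mathcal H\cong\mathbb P(\Omega)$. For every admissible pair,
$$\frac{\operatorname{dist}_H-4\log d}{\sqrt{2d^3}}\ \le\ \operatorname{dist}_g\ \le\ \sqrt{d/8}\;\operatorname{dist}_H .$$
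The constants do not depend on the dimension.

### Standard tools

**(S) Semialgebraic geometry** [BCR, vdD]. We use curve selection, semialgebraic choice, the fibre dimension formula, and the inequality $\dim(\overline Z\setminus Z)<\dim Z$ for nonempty semialgebraic $Z$. A semialgebraic function of $t>0$ is continuous for small $t$ and has a Puiseux expansion at $0$.

**(G) Real algebraic groups** [BT, V]. Orbits of algebraic actions are embedded submanifolds, and orbit maps are open onto their images. A real linear algebraic group has finitely many components, its Lie algebra is closed under Jordan decomposition, and its maximal $\mathbb R$-split tori are conjugate. By the Levi and Iwasawa decompositions, it has a closed connected cocompact subgroup $\Theta$ that is triangularisable over $\mathbb R$. Such a $\Theta$ is contractible and has no nontrivial compact subgroup.

**(M) The inequalities of Markov and Bernstein** [BE, §5.1]. A polynomial of degree at most $d$ on an interval of length $\ell$ satisfies $|\varphi'|\le(2d^2/\ell)\sup|\varphi|$. A trigonometric polynomial of degree at most $d$ satisfies $|\tau'|\le d\sup|\tau|$.

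Lemma 3 below is a polynomial version of Benzécri's compactness theorem [Be]. The proof of Theorem C is a gradient estimate in the spirit of Cheng and Yau [CY]. For affine spheres, a comparison with the Hilbert metric is due to Benoist and Hulin [BH].

## 2. Compactness

**Lemma 1.** Let $\Omega$ be a component of $\{h>0\}$ on which $D^2f\le0$, and let $p\in\Omega$. Then $\Omega$ is a convex cone. For $v\neq0$, the following are equivalent: $\Omega$ contains a line with direction $v$; $h(p+tv)$ is constant in $t$; $\partial_vh\equiv0$.

The nondegenerate admissible pairs are exactly the closed connected (G)PSR manifolds. Every admissible cubic pair is nondegenerate.

*Proof.* The set of $p'\in\Omega$ with $[p,p']\subset\Omega$ is open. It is also closed in $\Omega$, because $f\ge\min(f(p),f(p'))$ on such segments. Hence $\Omega$ is convex.

An open convex set containing a line contains the parallel line through each of its points, and a positive concave function on a line is constant. This gives the equivalences.

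If $g>0$ on a component of $\{h=1\}$, then $D^2f\le0$ on its cone, since $D^2f_p(p,\cdot)=0$. Also $g>0$ prevents $h(p+tv)$ from being constant. So the pair is admissible. The converse is clear.

Finally, let $(h,\Omega)$ be admissible, $p\in\mathcal H$ and $0\ne v\in T_p\mathcal H$. The polynomial $h(p+tv)$ is nonconstant, and by concavity it lies in $(0,1]$ while $p+tv\in\Omega$. So it has a positive and a negative zero. For $d=3$ it equals $1-\frac32g(v,v)t^2+ct^3$, which forces $g(v,v)\ne0$. ∎

For an admissible pair and $p\in\Omega$, define
$$\|v\|_p=\inf\{r>0: rp\pm v\in\Omega\},\qquad \nu_p(v)=\max_{1\le j\le d}\left|\frac{\partial_v^jh(p)}{j!\,h(p)}\right|^{1/j}.$$
The first expression is a norm, since $\Omega$ is convex and contains no line. For $\sigma=(h,p)\in X$ we also write $\|v\|_\sigma$ and $\nu_\sigma(v)$. Then $\|v\|_{\sigma A}=\|Av\|_\sigma$.

**Lemma 2.** We have $\frac12\|v\|_p\le\nu_p(v)\le C_d\|v\|_p$, where $C_d$ depends only on $d$.

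*Proof.* Let $\|v\|_p=1$. For $|t|\le1$, concavity gives $f(p+tv)+f(p-tv)\le2f(p)$, so
$$0\le h(p+tv)/h(p)\le2^d. \tag{1}$$
This bounds the coefficients of this polynomial in $t$ and gives the upper estimate. The polynomial vanishes at $t=1$ or $t=-1$. Hence $1\le\sum_{j=1}^d\nu_p(v)^j$, and so $\nu_p(v)\ge\frac12$. ∎

We will use the following observation repeatedly.

> $(*)$ Suppose $(h_i,p_i)\to(h,p)$ and $h(p)>0$. Let $\Omega_i$ and $\Omega$ be the components of $\{h_i>0\}$ and $\{h>0\}$ containing $p_i$ and $p$. Then every compact subset of $\Omega$ lies in $\Omega_i$ for large $i$.

To see this, enlarge the subset to a compact connected neighbourhood of $p$ in $\Omega$. On this set $h_i>0$ for large $i$. In particular, convergence in $X$ implies smooth convergence of the tensors $g$ on compact sets, after radial projection.

Fix a Euclidean norm $|\cdot|$ on $V$, and put
$$\mathcal K_c=\{\sigma\in X:\ c^{-1}|v|\le\|v\|_\sigma\le c|v|\text{ for all }v\}.$$

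**Lemma 3.**

(a) If $\sigma_i\to\sigma$ and $\sigma_iA_i\to\sigma'$ in $X$, then a subsequence of $A_i$ converges to some $A\in G$, and $\sigma'=\sigma A$.

(b) Each $\mathcal K_c$ is relatively compact in $X$, and $\mathcal K_{n+1}$ meets every $G$-orbit.

*Proof.* (a) The function $\nu_\sigma(v)$ is jointly continuous, and positive for $v\ne0$. By Lemma 2, the norms attached to $\sigma_i$ and $\sigma_iA_i$ are uniformly equivalent to $|\cdot|$. Hence $A_i$ and $A_i^{-1}$ are bounded.

(b) The second claim follows from John's ellipsoid theorem. For the first, let $\sigma_i=(h_i,p_i)\in\mathcal K_c$. Since $\|p_i\|_{\sigma_i}=1$, the $p_i$ are bounded. By (1), the $h_i$ are bounded too. Pass to a limit $(h,p)$, and let $\Omega$ be the component of $\{h>0\}$ containing $p$.

By $(*)$, $D^2f\le0$ on $\Omega$. The inequality $\nu_{\sigma_i}(v)\ge|v|/(2c)$ passes to the limit, so $h(p+tv)$ is nonconstant for all $v\ne0$. Lemma 1 gives $(h,p)\in X$. ∎

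By (a), $\operatorname{Aut}(h,\Omega)$ acts properly on $\mathcal H$. It is a union of components of the algebraic group stabilising $h$, so it has a cocompact subgroup $\Theta$ as in (G).

**Lemma 4.** Let $(h,\Omega)$ be admissible and invariant under $e^{tA}$, with $A\ne0$. Define $\pi\neq0$ as follows.

* If $A$ is real-diagonalisable, choose its sign so that its spectral radius $M$ is an eigenvalue, and let $\pi$ be the spectral projection for $M$.
* If $A^K\ne0=A^{K+1}$, let $\pi=A^K/K!$.

Then $\pi(\overline\Omega)\subset\overline\Omega$, and $Dh$ vanishes on $\pi(V)$. In particular, there is $e\in\pi(\Omega)\cap\partial\Omega$ with $e\ne0$ and $Dh_e=0$.

*Proof.* Put $\rho(t)=e^{tM}$ in the first case and $\rho(t)=t^K$ in the second. As $t\to\infty$, we have $e^{tA}/\rho(t)\to\pi$ and $e^{-tA}=O(\rho(t))$. The first relation gives $\pi(\overline\Omega)\subset\overline\Omega$. By invariance,
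$$\rho(t)^{d-1}\big(Dh_{\pi v}+o(1)\big)=Dh_{e^{tA}v}=Dh_v\circ e^{-tA}=O(\rho(t)).$$
Since $d\ge3$, this gives $Dh_{\pi v}=0$. Finally, $\pi$ does not vanish on the open set $\Omega$, and $h(\pi v)=0$ by Euler's identity. ∎

## 3. Proof of Theorem A

### Part 1

Subsequential existence follows from Lemma 3(b), and uniqueness from Lemma 3(a).

Given a semialgebraic arc $p(t)$, use (S) to choose $A(t)$ semialgebraically with $(h,p(t))A(t)\in\mathcal K_{n+1}$. A bounded semialgebraic curve converges as $t\to0$. The limit lies in $X$ by Lemma 3(b).

### Part 3

Attach to $(h,\Omega)$ the semialgebraic set
$$\mathcal O=\{(h,p)A:\ p\in\mathcal H,\ A\in G\}\subset X.$$
Inequivalent pairs give disjoint sets. The fibres of $\mathcal H\times G\to\mathcal O$ are the orbits of the free action $\gamma(p,A)=(\gamma p,\gamma A)$ of $\operatorname{Aut}(h,\Omega)$. Therefore
$$\dim\mathcal O=n+(n+1)^2-\dim\operatorname{Aut}(h,\Omega). \tag{2}$$

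Suppose the set $\mathcal O'$ of a pair $(h',\Omega')$ meets $\overline{\mathcal O}$. By $(*)$ and $G$-invariance, $\mathcal O'\subset\overline{\mathcal O}$. If the pairs are inequivalent, then $\mathcal O'\subset\overline{\mathcal O}\setminus\mathcal O$, so $\dim\mathcal O'<\dim\mathcal O$. With (2), this proves part 3.

We also record:

> $(**)$ Every point of $X\cap(\overline{\mathcal O}\setminus\mathcal O)$ is a limit geometry of $(h,\Omega)$.

Indeed, if $(h,p_i)A_i$ converges in $X$ and $p_i$ has a bounded subsequence, then Lemma 3(a) puts the limit in $\mathcal O$.

### Part 2

*(i)⇒(ii).* Let $(h_\infty,p_\infty)$ be a limit of $(h,\Omega)$. Apply curve selection to the set
$$\big\{\big((h,p)A,\,1/|p|\big):p\in\mathcal H,\ A\in G\big\},$$
and then semialgebraic choice. We obtain continuous $p(t)$ and $A(t)$, for small $t>0$, such that
$$|p(t)|\to\infty,\qquad (h,p(t))A(t)\to(h_\infty,p_\infty)\qquad(t\to0).$$

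Suppose $\Gamma=\operatorname{Aut}(h_\infty,\Omega_\infty)$ is compact. Choose an open neighbourhood $W$ of $\Gamma p_\infty$ with compact closure in $\Omega_\infty$. For small $t$, the curve $\tau\mapsto A(t)^{-1}p(\tau)$ lies in $W$ at $\tau=t$ and is unbounded as $\tau\to0$. So it meets $\partial W$ at some $\tau(t)<t$.

Along a sequence $t\to0$, the meeting points converge to some $p'\in\partial W$. Then
$$(h,p(\tau(t)))A(t)\to(h_\infty,p'),\qquad (h,p(\tau(t)))A(\tau(t))\to(h_\infty,p_\infty).$$
Lemma 3(a) gives $p'\in\Gamma p_\infty\subset W$, a contradiction.

*(ii)⇒(i).* Let $\gamma_i$ leave every compact subset of $\operatorname{Aut}(h,\Omega)$. Then $\gamma_ip$ diverges by properness, and $(h,\gamma_ip)\gamma_i=(h,p)$.

*(ii)⇔(iii).* Under (ii), the group $\Theta$ is nontrivial. A nonzero element of its Lie algebra has real eigenvalues, and one of its two Jordan components is the required $A$. Conversely, the group $e^{tA}$ in (iii) is unbounded, and it preserves $\Omega$ by connectedness.

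Singularity at infinity follows from Lemma 4.

*Realisation from an inequivalent pair.* Let $A$ be diagonalisable, with $M$ and $\pi$ as in Lemma 4. Choose a linear form $\xi$ that is positive on $\overline\Omega\setminus\{0\}$, and put $\ell=\xi\circ\pi$. Then $\ell\neq0$, $\ell\ge0$ on $\Omega$, and $\ell\circ e^{tA}=e^{tM}\ell$. For $\varepsilon>0$ set
$$h_\varepsilon=h-(\varepsilon\ell)^d,\qquad \Omega_\varepsilon=\{v\in\Omega:f(v)>\varepsilon\ell(v)\}.$$
These pairs are all equivalent under $e^{tA}$. The cone $\Omega_\varepsilon$ is nonempty and convex, and $h_\varepsilon$ vanishes on its boundary.

The function $\psi(r,s)=(r^d-s^d)^{1/d}$ is concave on $r>s\ge0$, with $\psi_r>0$. Hence $D^2(h_\varepsilon^{1/d})\le\psi_r\,D^2f$. So $(h_\varepsilon,\Omega_\varepsilon)$ is admissible, and it is nondegenerate if $(h,\Omega)$ is.

Suppose it were equivalent to $(h,\Omega)$. Then the curve $h-\tau\ell^d$, $\tau\ge0$, would lie in the embedded submanifold $h\circ G$, so $\ell^d$ would be tangent to it at $h$. In eigencoordinates of $A$, this tangent space is spanned by the $x_i\partial_jh$, which have $A$-weight at most $2M$. But $\ell^d$ has weight $dM>2M$. So the pairs are inequivalent, and $(**)$ applies as $\varepsilon\to0$.

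### Part 4

Among the pairs $(h',\Omega')$ with $\mathcal O'\subset\overline{\mathcal O}$, choose one with $\dim\mathcal O'$ minimal. By the proof of part 3, $\mathcal O'$ is closed in $X$. Put $\Gamma=\operatorname{Aut}(h',\Omega')$.

*The action of $\Gamma$ on $\mathcal H'$ is cocompact.* Let $p_i\in\mathcal H'$ be any sequence. By Lemma 3(b) and closedness, after passing to a subsequence we have $(h',p_i)A_i\to(h',p)$ for some $A_i\in G$ and $p\in\mathcal H'$. Since the orbit map is open, there are $B_i\to1$ with $h'\circ B_i=h'\circ A_i$. Then $B_iA_i^{-1}$ preserves $h'$, and $B_iA_i^{-1}p_i\to p$. So $B_iA_i^{-1}\in\Gamma$ for large $i$. Thus every sequence has a subsequence that $\Gamma$ moves into a compact set, which proves the claim.

*The action is transitive.* The subgroup $\Theta\subset\Gamma$ acts properly, freely and cocompactly on $\mathcal H'\cong\mathbb R^n$. Since $\Theta$ is contractible, $\mathcal H'/\Theta$ is a closed contractible manifold. Hence it is a point.

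*The pair is nondegenerate.* Write $f=(h')^{1/d}$. The map $p\mapsto Df_p$ is injective on $\mathcal H'$. Indeed, if $Df_p=Df_{p'}=\xi$, then $1\le f\le\xi=1$ on $[p,p']$, and Lemma 1 gives $p=p'$. By homogeneity this map has constant rank, so it is an immersion. The kernel of its differential is the kernel of $g$, so $g>0$.

If $\mathcal O'\ne\mathcal O$, the pair is a limit of $(h,\Omega)$ by $(**)$. If $\mathcal O'=\mathcal O$, then $\Gamma$ is non-compact, and the pair is a limit of itself by the proof of (ii)⇒(i).

### Part 5

Write $\|\cdot\|_t=\|\cdot\|_{p_t}$ for $0<t\le1$. Lemma 2 gives $\|v\|_t\asymp t^{-\omega(v)}$ for each fixed $v\ne0$. Hence the sets $\{\omega\le c\}$ are subspaces.

For $t\le t'$, both $p_{t'}-p_t$ and $(t'/t)p_t-p_{t'}$ lie in $\overline\Omega$. Therefore
$$\|v\|_{t'}\le\|v\|_t\le(t'/t)\|v\|_{t'}. \tag{3}$$
Thus $0\le\omega(v)\le1$. Also $\|b\|_t\le1$ and $\|p\|_t=1/t$, so $\omega(b)=0$ and $\omega(p)=1$.

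Define $\Delta_t\in G$ by $\Delta_tv_i=t^{\omega(v_i)}v_i$. The triangle inequality gives $\|\Delta_tv\|_t\le C|v|$.

For the reverse bound, choose semialgebraically a vector $v(t)$ that maximises $|\Delta_t^{-1}v|$ on $\{\|v\|_t\le1\}$. It is bounded by (3), so it has a Puiseux expansion
$$v(t)=\sum_{0\le\alpha<1}t^\alpha z_\alpha+O(t)$$
with a finite sum. By (3), the remainder is bounded in $\|\cdot\|_t$, and $\|v(\theta t)\|_t\le1$ for each fixed $\theta\in(0,1]$. So $\sum_\alpha\theta^\alpha t^\alpha z_\alpha$ is bounded in $\|\cdot\|_t$ for each $\theta$.

The functions $\theta^\alpha$ are linearly independent, so each $\|t^\alpha z_\alpha\|_t$ is bounded. This means $\omega(z_\alpha)\le\alpha$. Since the basis is adapted and $\omega\le1$, the vector $\Delta_t^{-1}v(t)$ is bounded. This gives the reverse bound.

It follows that
$$\Big(h,\frac{p_t}{f(p_t)}\Big)\frac{\Delta_t}{f(p_t)}=\Big(\frac{h\circ\Delta_t}{h(p_t)},\ b+p\Big)$$
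stays in some $\mathcal K_c$. This curve is semialgebraic, so it converges in $X$. Since $h(p_t)/t^\mu$ has a positive limit, the formula follows. ∎

## 4. Proof of Theorem C

Let $p\in\mathcal H$ and $0\neq v\in T_p\mathcal H$. As in Lemma 1, the set $\{t:p+tv\in\overline\Omega\}$ is a compact interval $[-\alpha,\beta]$. On it, $\varphi(t)=h(p+tv)$ takes values in $[0,1]$ and vanishes at both ends. Moreover
$$\varphi(0)=1,\qquad \varphi'(0)=0,\qquad \varphi''(0)=-d\,g(v,v).$$

Markov's inequality for $\varphi-\frac12$ gives $1=\varphi(0)-\varphi(-\alpha)\le\alpha d^2/(\alpha+\beta)$.

Next substitute $t=\frac{\beta-\alpha}2+\frac{\alpha+\beta}2\cos\theta$, and apply Bernstein's inequality twice to $\varphi-\frac12$. At $t=0$ we have $(dt/d\theta)^2=\alpha\beta$ and $\varphi'=0$, so $\alpha\beta|\varphi''(0)|\le d^2/2$. We have shown
$$\beta\le(d^2-1)\alpha,\qquad g(v,v)\le\frac d{2\alpha\beta}. \tag{4}$$

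**Upper bound.** The Hilbert distance is the length metric of the Finsler norm $1/\alpha+1/\beta$. By (4), $g(v,v)\le\frac d8(1/\alpha+1/\beta)^2$.

**Lower bound.** Fix $y\in\mathcal H$ and define
$$E_y(p)=Df_p(y),\qquad p\in\mathcal H.$$
Concavity and homogeneity give $E_y\ge f(y)=1$, and $E_y(y)=1$.

Write $y=E_y(p)(p+v)$ with $v\in T_p\mathcal H$. If $v\ne0$, then $\beta\ge1$ because $p+v\in\Omega$. By (4), $\alpha\ge1/(d^2-1)$. So in all cases
$$g(v,v)\le d^3/2,\qquad d^2E_y(p)\,p-y=E_y(p)\big((d^2-1)p-v\big)\in\overline\Omega. \tag{5}$$

Let $z\in T_p\mathcal H$. Since $D^2f_p(p,\cdot)=0$,
$$\partial_zE_y=D^2f_p(z,y)=-E_y(p)\,g(z,v).$$
By Cauchy–Schwarz and (5), $|\partial_z\log E_y|\le\sqrt{d^3/2}\,\sqrt{g(z,z)}$. Integrating along paths from $y$ to $p$ gives
$$\log E_y(p)\le\sqrt{d^3/2}\;\operatorname{dist}_g(p,y).$$
The second statement in (5) gives $\|y\|_p\le d^2E_y(p)$. Hence
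$$\log\|y\|_p\le2\log d+\sqrt{d^3/2}\;\operatorname{dist}_g(p,y). \tag{6}$$
The standard formula $\operatorname{dist}_H(p,y)=\log\|y\|_p+\log\|p\|_y$ now gives the lower bound.

By (6), a $g$-bounded subset of $\mathcal H$ is bounded in $V$. Since $\mathcal H$ is closed, such a subset is relatively compact in $\mathcal H$. When $g>0$, this proves completeness. ∎

## 5. Proof of Theorem B

Now let $d=3$. If $e\ne0$ and $Dh_e=0$, choose coordinates with $e=\partial_x$. Then
$$h=xq-P,$$
where the quadratic form $q$ and the cubic form $P$ do not depend on $x$. Split the remaining variables as $(s,u)\in S\oplus U$, so that $q=q(s)$ is nondegenerate on $S$. Let $F_s(u,u)$ be the part of $P$ that is linear in $s$ and quadratic in $u$.

**Lemma 5.** Let $(h,\Omega)$ be admissible and $e\in\overline\Omega$. Then $q|_S$ has signature $(1,m)$ for some $m\ge0$, and $\Omega=L\cap\{h>0\}$ for a component $L$ of $\{q>0\}$. Moreover, $P\ge0$ on $\partial L$, $P|_U=0$, and $F_s$ is positive definite for $s\in L\cap S$.

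*Proof.* For $p\in\Omega$, the function $h(p+te)=h(p)+tq(p)$ is nonconstant and is positive for $t\ge0$. So $\Omega$ lies in a component $L$ of $\{q>0\}$. The set $L\cap\{x>P/q\}$ is connected, contains $\Omega$, and lies in $\{h>0\}$. It therefore equals $\Omega$.

It follows that $L=\Omega+\mathbb Re$ is convex and that $P/q$ is convex on $L$. If $q$ had two positive squares, then $\{q>0\}$ would be connected and not convex. This gives the signature.

A convex function has an affine minorant. Multiplying by $q$ gives $P\ge0$ on $\partial L$.

For $s\in L\cap S$, the polynomial $P(s,\cdot)$ is convex on all of $U$. So it has no cubic term, and $F_s\ge0$. If $F_s(u,u)=0$ with $u\neq0$, then $P/q$ is affine on $s+\mathbb Ru$. Then $\Omega$ contains a line, which is impossible. ∎

**Lemma 6.** Conversely, let $q|_S$ have signature $(1,m)$ with $m\ge1$, and let $L$ be a component of $\{q>0\}$. Suppose that $P\ge0$ on $\partial L$, and that $\partial_vh\not\equiv0$ for all $v\ne0$. Then $(h,L\cap\{h>0\})$ is admissible.

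The last hypothesis holds whenever $P|_U=0$ and some $F_s$ is definite.

*Proof.* Let $p\in L$ and $q(v)<0$. Then $q(p+tv)=c(t+\alpha)(\beta-t)$ with $c,\alpha,\beta>0$. Partial fractions give
$$\frac Pq(p+tv)=(\text{affine function of }t)+\frac{c_-}{t+\alpha}+\frac{c_+}{\beta-t}.$$
Here $c_\pm\ge0$, because $P\ge0$ on $\partial L$.

So the Hessian of $P/q$ at $p$ is nonnegative on $\{q<0\}$. By continuity it is nonnegative on the $q$-orthogonal complement of $p$. By homogeneity, $p$ lies in its kernel. Thus $P/q$ is convex, and
$$f=(x-P/q)^{1/3}(\sqrt q)^{2/3}$$
is concave, being a weighted geometric mean of concave functions.

Since $h\le0$ on $\partial L$, the set $L\cap\{h>0\}$ is a component of $\{h>0\}$. It contains no line by Lemma 1.

For the last sentence, suppose $\partial_vh\equiv0$. Then $\partial_vq\equiv0$, so $v=te+u$ with $u\in U$. Next, $\partial_v^2h=-2F_s(u,u)$ gives $u=0$. Finally, $\partial_vh=tq$ gives $t=0$. ∎

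### 5.1. All listed pairs are limits

Lemma 6 applies to (I) with $m\ge1$, since the norm condition says that $P\ge0$ on $\partial L$. For $m=0$ we have $h=s_0(xs_0-|u|^2)$, and $f$ is again a weighted geometric mean of concave functions.

In (II) we have $q=c_1y-|b|^2$, and on $\partial L$
$$P=c_1|c|^2+y|a|^2-2T\ \ge\ 2|a||b||c|-2T\ \ge\ 0.$$
So Lemma 6 applies. In (III$_k$) we have $q\le0$ on $\{a_0=0\}$, so $q$ has exactly one positive square. Lemma 6 applies again.

Each family satisfies condition (iii) of Theorem A:

* (I) is invariant under the diagonal group with weights $4,-2,1$ on $x,(s_0,s),u$.
* (II) is invariant under the diagonal group with weights $2,1,0,-1,-2$ on $x,a,c,b,y$.
* (III$_k$) satisfies $\delta h=0$. Indeed, $I_k$ and $J$ are the classical invariants of binary forms. The form $\Phi_B$ has the translation-invariant symbolic expression $(\alpha-\beta)^k(\alpha-\beta')^k$, in which $\alpha^l\beta^i\beta'^j$ stands for $a_lB(b_i,b_j)$.

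So all these pairs are limits.

For the converse, let $(h,\Omega)$ be a cubic limit geometry. Take $A$ as in Theorem A(2) and $e$ as in Lemma 4, and apply Lemma 5. We will use the following reduction.

> $(\dagger)$ If $P=F_s(u,u)$, then the pair lies in (I).

To see this, normalise $q$ to $s_0^2-|s|^2$ and $F_{(1,0)}$ to $|u|^2$. Then $P\ge0$ on $\partial L$ is the norm condition in (I).

If $m=0$, all other terms of $P$ are divisible by $q=s_0^2$ and can be absorbed into $x$, so $(\dagger)$ applies. We therefore assume $m\ge1$.

### 5.2. The diagonalisable case

Choose the splitting $\mathbb Re\oplus S\oplus U$ to be $A$-invariant. Call the eigenvalue belonging to an eigencoordinate its *weight*. Every monomial of $h$ has weight $0$, and $x$ has weight $M$.

The operator $A|_S+M/2$ is a real-diagonalisable element of $\mathfrak{so}(1,m)$. It is therefore zero or the generator of a boost.

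Suppose it is zero. Then $s$ has weight $-M/2$, and definiteness of $F_s$ forces $u$ to have weight $M/4$. So $(\dagger)$ applies.

Otherwise we can write $q=yz-|b|^2$, with $y,z>0$ on $L$. Here $y$ and $z$ have weights $\eta<\zeta$, and $b$ has weight $(\eta+\zeta)/2=-M/2$. Since $\eta\ge-M$, we have $\zeta\le0$.

The form $F_s$ is definite at $(y,z,b)=(1,1,0)$. So every weight on $U$ is $-\eta/2$ or $-\zeta/2$. Call the corresponding vector variables $a$ and $c'$. The monomials of weight zero that can occur in $P$ are as follows.

* Those of type $suu$ are $yaa$, $zc'c'$ and $bac'$.
* Those of type $sss$ have weight at most $3\zeta$. Those of type $ssu$, other than $z^2a$, have weight at most $3\zeta/2$. Among these, only $z^3$, $z^2c'$ and $zba$ can have weight zero.
* The monomials $z^2a$ do not occur. On the subset $\{y=0,\ b=0,\ c'=0,\ z=1\}$ of $\partial L$, the polynomial $P$ is affine in $a$ and nonnegative, so it is constant.

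Put $c=(z,c')$. After normalising the coordinates $a$,
$$h=z\big(xy-Q(c)\big)-x|b|^2-y|a|^2+2T(a,b,c),$$
where $T$ is trilinear, and $Q$ is a quadratic form that is positive definite on $\{z=0\}$.

The condition $P\ge0$ on $\partial L$ gives
$$zQ(c)+|a|^2|b|^2/z\ \ge\ 2T(a,b,c)\qquad(z>0).$$
Scaling $a$, we obtain $Q(c)\ge0$ and $T(a,b,c)^2\le|a|^2|b|^2Q(c)$. By evenness and continuity, these inequalities hold for all $c$.

If $Q$ is degenerate, its kernel is a line transverse to $\{z=0\}$, and $T$ vanishes on this line. After a substitution $c'\mapsto c'+zc'_0$, both $Q$ and $T$ are independent of $z$. So $(\dagger)$ applies.

If $Q$ is definite, choose coordinates with $Q=|c|^2$ and $z=\kappa c_1$, where $\kappa>0$. Rescaling $x,y,c$ by $\kappa^{-1/3}$ and $a,b$ by $\kappa^{1/6}$ gives (II).

### 5.3. The nilpotent case

Write $N=A$, with $N^K\ne0=N^{K+1}$. By Lemma 4, both $N^K$ and $(-N)^K$ map $\overline\Omega$ into itself. Since $\overline\Omega$ contains no line, $K$ is even. Write $K=2k$.

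**Step 1: the Jordan type of $N$.** Let $h(\cdot,\cdot,\cdot)$ be the polarisation of $h$, and let $Z=\mathbb Re\oplus U$ be the kernel of $q$.

Since $Dh$ vanishes on $E=N^KV$, we have $h(E,E,\cdot)=0$. As $e\in E$, this gives $E\subset Z$. If $u\in E\cap U$, then $F_s(u,u)=-3h(s,u,u)=0$, so $u=0$. Hence $E=\mathbb Re$. So there is exactly one Jordan block of size $2k+1$.

The operator $N$ preserves the flag $\mathbb Re\subset Z\subset V$. It induces $N_U$ on $Z/\mathbb Re\cong U$, and $N_S\in\mathfrak{so}(1,m)$ on $V/Z\cong S$. A nilpotent element of $\mathfrak{so}(1,m)$ is zero or has Jordan type $(3,1,\dots,1)$.

Since $h(Z,Z,Z)=h(e,Z,V)=0$, the form $F$ descends to these quotients. Invariance of $h$ gives
$$F_s(e^{tN_U}u,\,e^{tN_U}u)=F_{e^{-tN_S}s}(u,u).$$
For $s\in L$ the form $F_s$ is definite. There are two cases.

* If $N_S=0$, the right side is constant in $t$, so $N_U=0$. Then $N^3=0$ and $k=1$.
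* If $N_S\ne0$, the right side is $O(t^2)$, so $N_U^2=0$ and $N^6=0$. Also $K>2$, because $N_S^2\ne0$ and $N^KV=\mathbb Re$. Hence $k=2$.

In the second case, $N^3$ maps the hyperplane $NV+N^{-1}(Z)$ into $\mathbb Re$. So $\operatorname{rank}N^3\le2$. The block of size $5$ accounts for this rank, so there is no block of size $4$.

In both cases all other blocks have size at most $k+1$. We may therefore choose coordinates $(a,b,w)$ as in (III$_k$), with $\delta$ the derivation induced by $N$ and $e=\partial/\partial a_{2k}$. Since $N^Kv=K!\,a_0(v)\,e$, we have $a_0\ge0$ on the open set $\Omega$. Hence $a_0>0$ on $\Omega$, and so on $L$.

**Step 2: the form $q$.** Extend $\delta$ to an action of $\mathfrak{sl}_2$ in which $\delta$ is the raising operator and the Jordan blocks are irreducible. The coordinate $a_i$ has weight $2k-2i$, and every coordinate other than $a_0$ has weight at most $k$.

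Since $\delta h=0$, we can write $h=h_0+h_+$, where $h_0$ is $\mathfrak{sl}_2$-invariant and all monomials of $h_+$ have positive weight. A cubic monomial of positive weight that contains $x=a_{2k}$ must contain $a_0$. So $a_0$ divides $\partial_xh_+$.

Let $V_j$ be the irreducible module of dimension $j+1$. We sort the terms of $h_0$ by their degree in $a$.

* *Degree 3.* This part is a cubic invariant of $V_{2k}$. It is zero if $k=1$, and a multiple $\epsilon J$ if $k=2$. We put $\epsilon=0$ if $k=1$.
* *Degree 2.* We have $\operatorname{Sym}^2V_{2k}=V_0\oplus V_4\oplus\cdots$, and the other blocks are modules $V_j$ with $j\le2$. So this part is $I_k$ times a linear form.
* *Degree 1.* For $i,j\le k$, the module $V_{2k}$ occurs in $V_i\otimes V_j$ only if $i=j=k$. It then occurs once, inside $\operatorname{Sym}^2V_k$. So this part is $-\Phi_B$ for a symmetric form $B$.

Therefore, for some linear form $\lambda$,
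$$q=\epsilon(a_0a_2-a_1^2)+a_0\lambda-B(b_0,b_0).$$
From $\delta q=0$ we get $\delta\lambda=0$. Since $\{q>0\}=L\cup(-L)$ misses $\{a_0=0\}$, we get $\epsilon\ge0$ and $B\ge0$.

If $k=2$ and $\epsilon=0$, then $q$ would be a polynomial in $\delta$-invariant linear forms. This would force $N_S=0$, a contradiction. So for $k=2$ we may rescale $a$ to make $\epsilon=1$.

**Step 3.** The cubic $R=\epsilon J+\lambda I_k-\Phi_B-h$ satisfies $\delta R=0$ and $\partial_xR=0$. The remaining conditions of (III$_k$) follow from $m\ge1$ and Lemmas 1 and 5. This completes the classification.

### 5.4. The new families are needed

**Family (II).** Let $A$ be the diagonal generator from §5.1. Let $A'$ be a real-diagonalisable infinitesimal symmetry commuting with $A$. Then $e^{tA'}$ preserves the weight spaces of $A$. So it preserves each of $c_1|c|^2$, $c_1xy$, $x|b|^2$ and $y|a|^2$.

By unique factorisation, it acts conformally on $c$ and multiplies $c_1$ by the scale factor. This factor must be $1$. An orthogonal map with positive eigenvalues is the identity, so $e^{tA'}$ fixes $c$. It then scales $x$ and $y$ inversely, and acts by the corresponding scalars on $a$ and $b$. Thus $A'\in\mathbb RA$.

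So $A$ generates a maximal split torus. By (G), every real-diagonalisable infinitesimal symmetry is conjugate to a multiple of $A$. Its largest and smallest eigenvalues therefore sum to zero. The symmetry of (I) has extreme eigenvalues $4$ and $-2$. So (I) and (II) are disjoint.

**Families (III$_k$).** Consider
$$h_1=z(xy-u^2)-y^3-z^3,\qquad h_2=J-a_0^3 .$$
The first lies in (III$_1$), with $(a_0,a_1,a_2)=(y,u,x)$ and $\lambda=z$. The second lies in (III$_2$), because
$$P=a_0a_3^2-2a_1a_2a_3+a_2^3+a_0^3\ge0\qquad\text{whenever}\quad\begin{pmatrix}a_0&a_1\\a_1&a_2\end{pmatrix}\ge0.$$

In both cases the real critical points form exactly the $x$-axis. For $h_1$ this is immediate. For $h_2$, apply the operator $\sum(2-i)a_i\partial_{a_i}$, which kills $J$, to get $a_0=0$. The derivatives in $a_4,a_2,a_0$ then give $a_1=a_2=a_3=0$ in turn. This also verifies $\partial_vh_i\not\equiv0$ for $v\neq0$, since otherwise $v$ would be a critical point.

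So $h_1$ and $h_2$ each have exactly one singular boundary ray $\mathbb R_{>0}e$. The rank of $\partial_eh$ is $2$ for $h_1$ and $3$ for $h_2$. We compare this with the other families.

* Members of (I) with $m\ge1$ have further singular boundary rays, namely the forward null rays in $S$. Members of (II) have one on the $y$-axis.
* In (I) with $m=0$, the form $\partial_xh$ has rank $1$.
* In (III$_2$), the form $\partial_xh$ has rank at least $3$.
* In (III$_1$), rank $3$ forces $r\ge1$. The kernel of $q$ then has dimension at least $3$, so $\dim V\ge6$. But $h_2$ has five variables.

Hence $h_1$ lies only in (III$_1$), and $h_2$ lies only in (III$_2$). ∎

## 6. Two examples

**Example 7 (the metric can degenerate in a limit).** Let
$$h=x(x+y+z)(y^4-z^4),\qquad \Omega=\{x>0,\ y>|z|\}.$$
In the $(y,z)$-plane, the Hessian of $-\log(y^4-z^4)$ is positive semidefinite. It degenerates only at $z=0$, in the direction $\partial_z$. The two linear factors make $-D^2\log h$ positive definite, so the pair is nondegenerate.

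Towards $(1,0,0)$ its limit is
$$\lim_{t\to0}t^{-4}h(x,ty,tz)=x^2(y^4-z^4),$$
which is degenerate along $z=0$. So Theorem A(1) would fail within the class of GPSR manifolds.

**Example 8 (a limit of an inequivalent manifold that lies outside (I) and (II)).** By Theorem A(2), every member of (I) and (II) is a limit of an inequivalent PSR manifold. The same holds for $h_1$. Consider
$$h^\varepsilon=z(xy-u^2-z^2)-y(y+\varepsilon u)^2 .$$
These cubics are admissible by Lemma 6, with $L=\{y,z>0\}$, and they tend to $h_1$ as $\varepsilon\to0$.

For $\varepsilon>0$, substitute $u\mapsto u-y/\varepsilon$, absorb the resulting multiples of $yz$ into $x$, and rescale $x$ and $y$. This transforms $h^\varepsilon$ into the fixed cubic
$$z(xy-u^2-z^2)-yu^2 .$$
This cubic is critical along both the $x$-axis and the $y$-axis, so it is not equivalent to $h_1$. By $(**)$, it has $h_1$ as a limit geometry.
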